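\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\hs}{\mathfrak{h}^*}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremM}{Theorem}
\renewcommand{\theTheoremM}{\Alph{TheoremM}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
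\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Alcoved polytopes and Weyl fans are gamma-effective]{Gorenstein alcoved polytopes and Weyl fans are gamma-effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Al\`i and Higashitani proved that the equivariant $h^*$-polynomial of the order polytope of a graded poset is $\gamma$-effective. We extend their theorem to every Gorenstein alcoved polytope of type $A$ or $C$, and to every group of symmetries contained in the affine Weyl group.

The proof writes the equivariant $h^*$-polynomial as a sum of characters induced from links in a unimodular triangulation. For alcoved polytopes these links are fans of Weyl chambers. We show, by a uniform argument, that the fan of every Weyl group is $\gamma$-effective, as conjectured by Athanasiadis. For reflection groups acting translatively on an arbitrary flag unimodular triangulation, we prove an equivariant Charney--Davis inequality and reduce $\gamma$-effectiveness to a non-equivariant statement on local $h$-polynomials.
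\end{abstract}

\maketitle

\section{Introduction}

This paper is about Gorenstein lattice polytopes with symmetry, and about when the $\gamma$-coefficients of their equivariant $h^*$-polynomials are characters of representations. We begin with the terminology and with what is known.

\subsection{\texorpdfstring{$\gamma$}{Gamma}-nonnegativity and \texorpdfstring{$\gamma$}{gamma}-effectiveness}

Let $G$ be a finite group and $\mathrm{R}_G$ its ring of virtual characters. An element of $\mathrm{R}_G$ is \emph{effective} if it is the character of a (possibly zero) representation. For a real representation $V$, we write $\det(1-tV)=\sum_k(-1)^k\chi_{\wedge^kV}t^k\in \mathrm{R}_G[t]$. Its value at $g$ is $\det(1-tg)$.

\begin{Definition}
A series $f\in \mathrm{R}_G[[t]]$ is \emph{$\gamma$-effective with center $n/2$} if
\[f=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_j\,t^j(1+t)^{n-2j}\]
with every $\gamma_j$ effective. We call $\sum_j\gamma_jx^j$ the \emph{$\gamma$-polynomial} of $f$. For the trivial group one says \emph{$\gamma$-nonnegative}.
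\end{Definition}

This property is preserved by induction, by restriction, and by sums with a common center. It is also preserved by products, under which centers add.

Let $M\cong\ZZ^d$ with $d\geq 1$, and let $P\subset M_\RR$ be a $d$-dimensional lattice polytope. Let $G$ be a finite group of affine automorphisms of $M$ preserving $P$. Then $G$ acts linearly on $\Lambda=M\oplus\ZZ$ and preserves the cone $C$ over $P\times\{1\}$. Let $\chi_m$ be the permutation character on the lattice points of $C$ at height $m$. Stapledon \cite{Stap} defined the \emph{equivariant $h^*$-series}
\[\hs_G(P;t)=\det(1-t\Lambda_\RR)\sum_{m\geq0}\chi_mt^m.\]
The polytope $P$ is \emph{Gorenstein} if some $c\in\Lambda$ satisfies $\lambda(c)=1$ for every primitive inner facet normal $\lambda$ of $C$. The point $c$ is then unique, so it is fixed by $G$. Its height $r$ is the \emph{index} of $P$, and $s=d+1-r$ is the \emph{degree} of $P$. We call $(P,G)$ \emph{$\gamma$-effective} if $\hs_G(P;t)$ is $\gamma$-effective with center $s/2$.

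Br\"and\'en \cite{Bra} proved $\gamma$-nonnegativity for order polytopes of graded posets. Ferroni and Higashitani \cite[Conjecture 3.28]{FH} conjectured it for all Gorenstein polytopes with a regular flag unimodular triangulation. Choi \cite{Choi} recently proved Gal's conjecture on flag spheres, and Liu and Tang \cite{LT} deduced from it the conjecture of Ferroni and Higashitani, without the regularity assumption.

Much less is known in the presence of a group. The strongest result for polytopes that we are aware of is the following.

\begin{Theorem}[D'Al\`i--Higashitani \cite{DH}]\label{thm:DH}
If $Q$ is a graded poset, then its order polytope $\mathcal{O}(Q)$ is $\gamma$-effective for every subgroup of $\Aut(Q)$.
\end{Theorem}

Some condition on the action is needed, as the cross-polytope shows \cite{DH,SW}. Following \cite{DD}, call an action on a simplicial complex \emph{translative} if no group element sends a vertex to a different, adjacent vertex. The natural common generalization of Theorem~\ref{thm:DH} and of \cite{LT} would be a positive answer to the following question.

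\begin{Question}\label{qu:main}
Suppose that $G$ acts translatively on a flag unimodular triangulation of a Gorenstein polytope $P$. Is $(P,G)$ $\gamma$-effective?
\end{Question}

\subsection{Main results}

Our first result answers Question~\ref{qu:main} for alcoved polytopes \cite{LP}. In type $A$ these are the polytopes defined by integral bounds on differences of coordinates. Type $C$ is recalled in Section~\ref{sec:alcoved}.

\begin{TheoremM}[see Theorem~\ref{thm:alcoved}]\label{thm:A}
Let $P$ be a Gorenstein alcoved polytope of type $A$ or $C$, and let $G$ be any subgroup of the affine Weyl group that preserves $P$. Then $(P,G)$ is $\gamma$-effective.
\end{TheoremM}

Theorem~\ref{thm:DH} is a special case. New cases include the Gorenstein dilates of order polytopes, Gorenstein marked order polytopes and signed poset polytopes, and the polar duals of all symmetric edge polytopes (Corollary~\ref{cor:families}). In type $A$ we also obtain an explicit formula for the $\gamma$-polynomial (Corollary~\ref{cor:formula}). The theorem becomes false if one allows all symmetries of the alcove triangulation, or all root systems (Remark~\ref{rem:sharp}).

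The proof of Theorem~\ref{thm:DH} rests on the $\gamma$-effectiveness of the cube, or equivalently of the fan of Weyl chambers of the symmetric group. Our second result treats all Weyl groups.

\begin{TheoremM}[see Theorem~\ref{thm:weyl}]\label{thm:B}
Let $W$ be a Weyl group of rank $n$. The graded character of $W$ on the cohomology of the toric variety of its Weyl chambers is $\gamma$-effective with center $n/2$.
\end{TheoremM}

This was conjectured by Athanasiadis \cite[Section 5]{AthSurvey}. It was known in type $A$ \cite{SW} and in type $B$ \cite{AthRees}. We know of no earlier proof in type $D$, and of no uniform proof. Our argument uses Lusztig's work on cells and unipotent characters. Theorem~\ref{thm:A} needs only types $A$ and $B$, so it does not depend on that machinery. The general case is needed for the next result.

\begin{TheoremM}[see Theorem~\ref{thm:flag}]\label{thm:C}
In the setting of Question~\ref{qu:main}, the coefficient $\gamma_1$ is effective. If $G$ is generated by reflections and $s$ is even, then the top coefficient $\gamma_{s/2}$ is effective as well. Hence the answer is positive when $s\leq3$, and for reflection groups when $s\leq4$.
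\end{TheoremM}

We do not settle Question~\ref{qu:main} in full. For reflection groups we reduce it to the $\gamma$-nonnegativity of certain local $h$-polynomials, in which no group appears. Conversely, its analogue for fans would imply, for geometric triangulations, a conjecture of Athanasiadis \cite{AthFlag} that to our knowledge is still open (Remark~\ref{rem:converse}).

\subsection{Structure of this paper}

Section~\ref{sec:parity} expresses $\hs_G(P;t)$ in terms of links. Section~\ref{sec:weyl} proves Theorem~\ref{thm:B}, and Section~\ref{sec:alcoved} proves Theorem~\ref{thm:A}. Arbitrary flag triangulations and Theorem~\ref{thm:C} are the subject of Section~\ref{sec:flag}. Section~\ref{sec:example} works out an example.

\section{Parity faces and their links}\label{sec:parity}

\subsection{Equivariant \texorpdfstring{$h$}{h}-polynomials of fans}

Let $\Sigma$ be a complete simplicial fan in a real vector space $V$ of dimension $n$, invariant under a linear action of $G$. We view $\Sigma$ also as a simplicial complex on its set of rays. A \emph{monomial} of $\Sigma$ is a function from the rays to $\NN=\{0,1,2,\dots\}$ whose support spans a cone. Its degree is the sum of its values. If $\pi_m$ is the permutation character on the monomials of degree $m$, we set
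\[\hh_G(\Sigma;t)=\det(1-tV)\sum_{m\geq0}\pi_mt^m.\]
For trivial $G$ this is the usual $h$-polynomial $h(\Sigma;t)$. If $\Sigma$ is rational and $G$ preserves the lattice, it is the graded character on the cohomology of the toric variety, by the Stanley--Reisner presentation of that ring. Throughout, $G_\sigma$ denotes the setwise stabilizer of $\sigma$.

\begin{Lemma}\label{lem:translative}
Suppose that $G$ acts translatively on $\Sigma$. Then:
\begin{enumerate}[label=(\roman*)]
\item $G_\sigma$ fixes each cone $\sigma$ pointwise, and the fixed space of any subgroup of $G$ is a union of cones;
\item with $\sigma$ running over representatives of the $G$-orbits of cones,
\[\hh_G(\Sigma;t)=\sum_{\sigma}t^{\dim\sigma}\Ind_{G_\sigma}^G\det\bigl(1-t(V/\spn\sigma)\bigr);\]
\item $\hh_G(\Sigma;t)$ is a polynomial, palindromic with center $n/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An element of $G_\sigma$ permutes the rays of $\sigma$, so it fixes each of them. It fixes them pointwise because it has finite order. An element fixing a point stabilizes the smallest cone containing that point. This proves (i).

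By (i), $G_\sigma$ acts trivially on $\spn\sigma$ and on the monomials with support $\sigma$. These monomials have generating function $(t/(1-t))^{\dim\sigma}$. Now (ii) follows from the identity $\Ind(a)\,b=\Ind(a\Res b)$.

For (iii), let $\Sigma^g$ be the complete subfan supported on the fixed space $V^g$. The monomials fixed by $g$ are those of $\Sigma^g$. Hence the value of $\hh_G(\Sigma;t)$ at $g$ is $h(\Sigma^g;t)\det(1-tg\mid V/V^g)$. The first factor is palindromic of degree $\dim V^g$ by the Dehn--Sommerville relations. The second is a product of polynomials $1+t$ and $1-2t\cos\theta+t^2$, of total degree $n-\dim V^g$.
\end{proof}

\subsection{The decomposition}

Let $P$ be Gorenstein and let $\cT$ be a $G$-invariant unimodular triangulation of $P$. We regard the vertices of $\cT$ as vectors of height one in $\Lambda$, and its faces as sets of vertices. Put $b_F=\sum_{u\in F}u$.

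\begin{Definition}
A face $F$ of $\cT$ is a \emph{parity face} if $b_F\equiv c\pmod{2\Lambda}$.
\end{Definition}

For $z\in\Lambda$ and a primitive inner facet normal $\lambda$ of $C$, the number $\lambda(c+2z)=1+2\lambda(z)$ is nonzero, and it is positive exactly when $\lambda(z)\geq0$. Therefore
\begin{equation}\label{eq:parity}
C\cap(c+2\Lambda)=c+2(C\cap\Lambda)\subset\operatorname{int}C.
\end{equation}
So a parity face $F$ is an interior face, and $|F|=r+2i(F)$ for an integer $i(F)\geq0$. The cones over the faces containing $F$ project to a complete simplicial fan $\Sigma_F$ in $\Lambda_\RR/\spn F$. This fan has dimension $s-2i(F)$, and its simplicial complex is the link of $F$.

For trivial $G$, the next theorem is due to Liu and Tang \cite[Theorem 3.1]{LT}, and we use their bijection. Parity faces play the role that saturations play in \cite{Bra,DH}. A related parity argument appears in Stembridge's work on Coxeter cones \cite{Stem08}.

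\begin{Theorem}\label{thm:decomposition}
With $F$ running over representatives of the $G$-orbits of parity faces,
\[\hs_G(P;t)=\sum_Ft^{i(F)}\Ind_{G_F}^G\hh_{G_F}(\Sigma_F;t).\]
In particular, $(P,G)$ is $\gamma$-effective if every $\hh_{G_F}(\Sigma_F;t)$ is $\gamma$-effective with center $\frac12\dim\Sigma_F$.
\end{Theorem}

\begin{proof}
Since $\cT$ is unimodular, every point of $C\cap\Lambda$ is uniquely a sum $\sum_ua_uu$ with $a_u\in\NN$ and with support a face of $\cT$. The point lies in $c+2\Lambda$ if and only if $\{u: a_u\text{ is odd}\}$ is a parity face. By \eqref{eq:parity}, the equation
\[c+2z=b_F+2\sum_ua'_uu\]
therefore defines a bijection between the points $z\in C\cap\Lambda$ and the pairs $(F,a')$. Here $F$ is a parity face, and $a'$ is an $\NN$-valued function on the vertices such that $F\cup\operatorname{supp}a'$ is a face. The bijection is $G$-equivariant because $G$ fixes $c$. The height of $z$ is $i(F)+\sum_ua'_u$.

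For fixed $F$, the function $a'$ consists of an arbitrary function $F\to\NN$ and a monomial of $\Sigma_F$. The group $G_F$ permutes the basis $F$ of $\spn F$, so the functions $F\to\NN$ have graded character $\det(1-t\spn F)^{-1}$. The monomials of $\Sigma_F$ have graded character $\hh_{G_F}(\Sigma_F;t)\det(1-t(\Lambda_\RR/\spn F))^{-1}$. Thus
\[\sum_m\chi_mt^m=\sum_Ft^{i(F)}\Ind_{G_F}^G\frac{\hh_{G_F}(\Sigma_F;t)}{\Res^G_{G_F}\det(1-t\Lambda_\RR)}.\]
Multiplying by $\det(1-t\Lambda_\RR)$ gives the formula. The last assertion follows from $i(F)+\frac12\dim\Sigma_F=s/2$.
\end{proof}

\section{Weyl fans are \texorpdfstring{$\gamma$}{gamma}-effective}\label{sec:weyl}

Let $W$ be a Weyl group with simple reflections $S=\{s_1,\dots,s_n\}$ and length function $l$. Let $V$ be its $n$-dimensional reflection representation and $\Sigma_W$ the fan of Weyl chambers. For $J\subseteq S$, let $W_J$ be the parabolic subgroup and $V_J$ its reflection representation, of dimension $|J|$.

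A closed chamber is a strict fundamental domain, so the action on $\Sigma_W$ is translative. Lemma~\ref{lem:translative}(ii) gives the known formula (cf.\ \cite{Stem94})
\begin{equation}\label{eq:weyl}
\hh_W(\Sigma_W;t)=\sum_{J\subseteq S}t^{n-|J|}\Ind_{W_J}^W\det(1-tV_J).
\end{equation}
Write $\det(t-V_J)=t^{|J|}\det(1-t^{-1}V_J)$. By Lemma~\ref{lem:translative}(iii), we also have
\begin{equation}\label{eq:weyl2}
\hh_W(\Sigma_W;t)=\sum_{J\subseteq S}\Ind_{W_J}^W\det(t-V_J).
\end{equation}

We will realize each multiplicity in \eqref{eq:weyl2} as a trace on the Hecke algebra, evaluated at a product of Kazhdan--Lusztig generators. In type $A$, the use of cells to prove positivity of such traces goes back to Haiman \cite{Hai}. For their relation to the cohomology of varieties of flags, see Abreu and Nigro \cite{AN}.

\subsection{Positive traces on Hecke algebras}

Let $\cH$ be the Hecke algebra of $W$ over $\ZZ[v^{\pm1}]$, with standard basis $T_w$ and $(T_{s_i}+1)(T_{s_i}-v^2)=0$. Let
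\[C'_w=v^{-l(w)}\sum_{y\leq w}P_{y,w}(v^2)T_y\]
be the Kazhdan--Lusztig basis, and write $C'_xC'_y=\sum_zh_{x,y,z}C'_z$. For $\chi\in\Irr W$, let $\chi_v$ be the irreducible character of $\cH$ over $\QQ(v)$ that specializes to $\chi$ at $v=1$.

The elements $C'_w$, with $w$ in a two-sided cell $\bc$, form a basis of a subquotient of the left regular module. We say that $\chi$ \emph{belongs to} $\bc$ if $\chi_v$ occurs in this subquotient. This partitions $\Irr W$ into Lusztig's \emph{families} \cite[Theorem 5.25]{Lus84}. We use the following facts from \cite{KL}, \cite{Lus87} and \cite[Chapters 15, 18, 20]{Lus03}. (Those sources twist by the sign character in places, which only permutes the families.)

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every $h_{x,y,z}$ lies in $\NN[v^{\pm1}]$. If $x\in S$, then $h_{x,y,z}$ is either $v+v^{-1}$ or a nonnegative integer.
\item\label{H2} For each two-sided cell $\bc$ there is an integer $a$ such that $\deg h_{x,y,z}\leq a$ whenever $z\in\bc$. The free abelian group $\cJ_\bc$ with basis $(t_w)_{w\in\bc}$ is an associative ring under
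\[t_xt_y=\sum_{z\in\bc}\bigl([v^a]h_{x,y,z}\bigr)t_z.\]
Its identity is $\sum_{e\in\cD}t_e$ for a subset $\cD\subseteq\bc$. The formula
\[\psi(C'_x)=\sum_{e\in\cD,\ z\in\bc}h_{x,e,z}\,t_z\]
defines an algebra homomorphism $\psi\colon\cH\to\ZZ[v^{\pm1}]\otimes\cJ_\bc$. If $\chi$ belongs to $\bc$, then $\chi_v$ is the composite of $\psi$ with a character of $\QQ\otimes\cJ_\bc$.
\end{enumerate}

\begin{Lemma}\label{lem:positive}
Let $\tau$ be a rational linear combination of the $\chi_v$, with all $\chi$ belonging to one two-sided cell $\bc$. Suppose that $\tau(C'_w)$ has nonnegative coefficients for every $w\in\bc$. Then $\tau(C'_{s_1}\cdots C'_{s_n})$ is a polynomial in $v+v^{-1}$ with nonnegative coefficients.
\end{Lemma}

\begin{proof}
By \ref{H2}, $\tau=\theta\circ\psi$ for a linear map $\theta\colon\cJ_\bc\to\QQ$, extended linearly over $\ZZ[v^{\pm1}]$. For $w\in\bc$, the coefficient of $v^a$ in $\psi(C'_w)$ is $t_w\sum_{e\in\cD}t_e=t_w$. Hence $\theta(t_w)=[v^a]\tau(C'_w)\geq0$.

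By \ref{H1}, each $\psi(C'_{s_i})$ is a combination of the $t_z$ with coefficients in $\NN[v+v^{-1}]$. The structure constants of $\cJ_\bc$ are nonnegative, so the same holds for the product $\psi(C'_{s_1})\cdots\psi(C'_{s_n})$. Now apply $\theta$.
\end{proof}

\subsection{Traces from finite reductive groups}

Let $\mathbf{G}$ be a split connected reductive group over $\mathbb{F}_q$ with Weyl group $W$. Let $\mathbf{B}=\mathbf{T}\mathbf{U}$ be a Borel subgroup defined over $\mathbb{F}_q$, with $\mathbf{T}$ a split maximal torus and $\mathbf{U}$ the unipotent radical. We write $\mathbf{G}(q)$ for the group of rational points, and similarly for subgroups.

The algebra $\cH$, specialized at $v=\sqrt q$, acts on $\CC[\mathbf{G}(q)/\mathbf{B}(q)]$ and commutes with $\mathbf{G}(q)$. The character of this bimodule is $\sum_\chi\rho_\chi\otimes\chi_{\sqrt q}$, where the $\rho_\chi$ are the unipotent characters of the principal series. For $y\in W$, let $R_y$ be the Deligne--Lusztig character attached to the trivial character of a maximal torus $\mathbf{T}_y$ of type $y$. For a character $\chi$ of $W$, put $R_\chi=|W|^{-1}\sum_y\chi(y)R_y$. For $\varphi,\chi\in\Irr W$, put
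\[\{\varphi,\chi\}=\langle\rho_\varphi,R_\chi\rangle.\]
We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The number $\{\varphi,\chi\}$ is rational and depends only on $(W,S)$, $\varphi$ and $\chi$. It is symmetric in $\varphi$ and $\chi$, and it vanishes unless they lie in the same family. (These numbers are entries of Lusztig's Fourier matrices; see \cite[4.14, Theorem 4.23 and Proposition 12.6]{Lus84}.)
\item\label{F2} Let $\overline{X}_w$ be the closure of the Deligne--Lusztig variety of $w$, and let $I\!H^i$ denote intersection cohomology. Then \cite[Theorem 3.8]{Lus84}
\[\sum_i(-1)^iI\!H^i(\overline X_w)\,v^i=\sum_{\chi\in\Irr W}\chi_v\bigl(v^{l(w)}C'_w\bigr)R_\chi.\]
\item\label{F3} If $g\in\mathbf{T}_y(q)$ is regular, then $\rho_\chi(g)=\langle\rho_\chi,R_y\rangle$ \cite[7.9]{DL}.
\item\label{F4} Let $\mathbf{L}$ be the standard Levi subgroup with Weyl group $W_J$. Harish-Chandra induction from $\mathbf{L}(q)$ sends $R_{\chi'}$ to $R_{\Ind\chi'}$ \cite[8.2]{DL}. Its adjoint sends $\rho_\varphi$ to $\sum_{\varphi'\in\Irr W_J}\langle\Res\varphi,\varphi'\rangle\rho_{\varphi'}$ \cite{HoL}.
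\item\label{F5} Let $\mathbf{G}$ be semisimple and simply connected, and let $\dot w\in N_{\mathbf G}(\mathbf T)$ be any representative of $s_1\cdots s_n$. Put $\mathbf{N}=(\mathbf{U}\cap\dot w\mathbf{U}^-\dot w^{-1})\dot w$, where $\mathbf{U}^-$ is opposite to $\mathbf{U}$. Then $\mathbf N$ meets each regular conjugacy class of $\mathbf{G}$ in exactly one point \cite[Theorem 1.4]{Ste}. Moreover, conjugation gives a bijection $\mathbf{U}\times\mathbf{N}\to\mathbf{U}\dot w\mathbf{U}$ \cite[8.9]{Ste}, \cite{HeL}.
\end{enumerate}

For $\varphi\in\Irr W$, define the trace
\[\tau_\varphi=\sum_{\chi\in\Irr W}\{\varphi,\chi\}\,\chi_v.\]
Let $w_J$ be the product of the elements of $J$, taken in increasing order of indices. The next identity is closely related to Lusztig's description of the cohomology of Coxeter varieties \cite{Lus76}. We derive it from the facts above.

\begin{Proposition}\label{prop:coxeter}
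For all $J\subseteq S$ and $\varphi\in\Irr W$,
\[\tau_\varphi(T_{w_J})=\bigl\langle\varphi,\Ind_{W_J}^W\det(v^2-V_J)\bigr\rangle.\]
\end{Proposition}

\begin{proof}
Suppose first that $J=S$, and write $w=w_S$. Take $\mathbf{G}$ semisimple and simply connected. Fix $y\in W$, and let $q$ be so large that $\mathbf{T}_y(q)$ contains a regular element $g$. The centralizer of $g$ is $\mathbf{T}_y$, which is connected. So an element of $\mathbf{G}(q)$ that is conjugate to $g$ in $\mathbf{G}$ is conjugate to it in $\mathbf{G}(q)$.

We have $R_y=\sum_\varphi\varphi(y)R_\varphi$. The symmetry in \ref{F1}, together with \ref{F3}, gives
\[\sum_\varphi\varphi(y)\,\tau_\varphi(T_w)\Big|_{v=\sqrt q}=\sum_\chi\chi_{\sqrt q}(T_w)\langle\rho_\chi,R_y\rangle=\sum_\chi\chi_{\sqrt q}(T_w)\,\rho_\chi(g).\]
The right side is the trace of $gT_w$ on $\CC[\mathbf{G}(q)/\mathbf{B}(q)]$. This trace counts the cosets $x\mathbf{B}(q)$ with $x^{-1}gx\in\mathbf{B}w\mathbf{B}$. It therefore equals
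\[\frac{|\mathbf{T}_y(q)|\cdot\#\{\text{$\mathbf G(q)$-conjugates of $g$ in }\mathbf{B}w\mathbf{B}\}}{|\mathbf{B}(q)|}.\]
The rational points of $\mathbf{B}w\mathbf{B}$ are partitioned by the sets $\mathbf{U}\dot w\mathbf{U}$, where $\dot w$ runs over the $|\mathbf{T}(q)|$ rational representatives of $w$. For each such $\dot w$, the unique point of $\mathbf{N}$ conjugate to $g$ is rational, and the bijection in \ref{F5} commutes with the Frobenius map. Hence $\mathbf{U}\dot w\mathbf{U}$ contains exactly $|\mathbf{U}(q)|$ rational conjugates of $g$. The total is $|\mathbf{B}(q)|$, so the trace is $|\mathbf{T}_y(q)|=\det(q-y\mid V)$. This holds for all $y$ and infinitely many $q$, which proves the case $J=S$.

Now let $J$ be arbitrary. On the parabolic subalgebra $\cH_J$, the character $\chi_v$ restricts to $\sum_{\chi'\in\Irr W_J}\langle\Res\chi,\chi'\rangle\chi'_v$. By Frobenius reciprocity and \ref{F4},
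\[\tau_\varphi|_{\cH_J}=\sum_{\chi'}\langle\rho_\varphi,R_{\Ind\chi'}\rangle\,\chi'_v=\sum_{\varphi'\in\Irr W_J}\langle\Res\varphi,\varphi'\rangle\,\tau_{\varphi'}.\]
Evaluate at $T_{w_J}$ and apply the first case to $W_J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{Theorem}\label{thm:weyl}
For every Weyl group $W$ of rank $n$, the polynomial $\hh_W(\Sigma_W;t)$ is $\gamma$-effective with center $n/2$.
\end{Theorem}

\begin{proof}
Fix $\varphi\in\Irr W$ and put $m(t)=\langle\varphi,\hh_W(\Sigma_W;t)\rangle\in\ZZ[t]$. Let $\bc$ be the two-sided cell to which $\varphi$ belongs. By \ref{F1}, $\tau_\varphi$ involves only characters belonging to $\bc$.

We first remove the signs in \ref{F2}. Let $\widetilde\tau$ be the $\ZZ[v^{\pm1}]$-linear map on $\cH$ whose value at $T_w$ is $\tau_\varphi(T_w)$ with $v$ replaced by $-v$. The ring automorphism of $\cH$ given by $v\mapsto-v$ and $T_w\mapsto T_w$ sends each $C'_w$ to $\pm C'_w$. Twisting by it therefore permutes the irreducible characters belonging to $\bc$. So $\widetilde\tau$ is again a rational combination of those characters. Taking the scalar product of \ref{F2} with $\rho_\varphi$, we get
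\[\widetilde\tau\bigl(v^{l(w)}C'_w\bigr)=\sum_i\langle\rho_\varphi,I\!H^i(\overline X_w)\rangle\,v^i\in\NN[v].\]
Thus Lemma~\ref{lem:positive} applies to $\widetilde\tau$.

Since $C'_{s_i}=v^{-1}(1+T_{s_i})$, we have $C'_{s_1}\cdots C'_{s_n}=v^{-n}\sum_{J\subseteq S}T_{w_J}$. By Proposition~\ref{prop:coxeter}, $\tau_\varphi(T_{w_J})$ is a polynomial in $v^2$, so it equals $\widetilde\tau(T_{w_J})$. Summing over $J$ and using \eqref{eq:weyl2} gives
\[\widetilde\tau(C'_{s_1}\cdots C'_{s_n})=v^{-n}m(v^2).\]
As $m$ is palindromic with center $n/2$, we can write $m(t)=\sum_jm_jt^j(1+t)^{n-2j}$ with $m_j\in\ZZ$. Then $v^{-n}m(v^2)=\sum_jm_j(v+v^{-1})^{n-2j}$, and Lemma~\ref{lem:positive} gives $m_j\geq0$. Finally, $m_j$ is the multiplicity of $\varphi$ in $\gamma_j$.
\end{proof}

\section{Alcoved polytopes are \texorpdfstring{$\gamma$}{gamma}-effective}\label{sec:alcoved}

We consider two affine hyperplane arrangements, in which $k$ ranges over $\ZZ$.
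\begin{itemize}
\item \emph{Type $A$.} Here $M=\ZZ^N/\ZZ(1,\dots,1)$ with $N=d+1$, and the hyperplanes are $x_i-x_j=k$. The fundamental alcove is $x_1\geq\dots\geq x_N\geq x_1-1$.
\item \emph{Type $C$.} Here $M=\ZZ^d$, and the hyperplanes are $x_i=k$ and $x_i\pm x_j=2k$. The fundamental alcove is $1\geq x_1\geq\dots\geq x_d\geq0$.
\end{itemize}
The reflections in these hyperplanes generate the affine Weyl group $\widetilde W$, which preserves $M$. It contains all coordinate permutations, and in type $C$ all signed permutations. It acts simply transitively on the alcoves. The vertices of the fundamental alcove are $e_1+\dots+e_i$ for $0\leq i\leq d$, so every alcove is a unimodular simplex.

An \emph{alcoved polytope} is a $d$-dimensional polytope whose facets lie in hyperplanes of the arrangement. The alcoves it contains form a unimodular triangulation $\cT$. Any subgroup of $\widetilde W$ preserving the polytope is finite and preserves $\cT$.

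\begin{Theorem}\label{thm:alcoved}
Let $P$ be a Gorenstein alcoved polytope of type $A$ or $C$, and let $G\subseteq\widetilde W$ be a subgroup preserving $P$. Then $(P,G)$ is $\gamma$-effective.
\end{Theorem}

\begin{proof}
Let $F$ be a parity face of $\cT$. Its stabilizer $W_F$ in $\widetilde W$ is the stabilizer of its barycenter. This is the finite Weyl group generated by the reflections in those hyperplanes of the arrangement that contain $F$ \cite[Chapter 4]{Hum}. These hyperplanes intersect in the affine hull of $F$, so $\Lambda_\RR/\spn F$ is the reflection representation of $W_F$.

Since $F$ is an interior face, every alcove containing $F$ lies in $P$. Hence $\Sigma_F$ is the whole fan of Weyl chambers of $W_F$. As $G_F\subseteq W_F$, we get
\[\hh_{G_F}(\Sigma_F;t)=\Res^{W_F}_{G_F}\hh_{W_F}(\Sigma_{W_F};t).\]
This is $\gamma$-effective with center $\frac12\dim\Sigma_F$ by Theorem~\ref{thm:weyl}. Now apply Theorem~\ref{thm:decomposition}.
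\end{proof}

In type $A$ the parity faces are easy to list. Let $\Gamma_A(x)$ be the $\gamma$-polynomial of the Weyl fan of the symmetric group $\Sf_A$. Its decomposition into irreducible characters is given in \cite[Theorem 1.1]{HMSSS}. Write $c=(c_0,r)$. Call a point $z\in iP\cap M$ \emph{$i$-full} if the coordinates of $c_0+2z$ take all residues modulo $r+2i$. The residues then partition $\{1,\dots,N\}$ into $r+2i$ blocks, and we call this partition $\Pi(i,z)$.

\begin{Corollary}\label{cor:formula}
Let $P$ be a Gorenstein alcoved polytope of type $A$, invariant under $G\subseteq\Sf_N$. The $\gamma$-polynomial of $\hs_G(P;t)$ is
\[\sum_{i\geq0}x^i\sum_z\Ind_{G_z}^G\Res_{G_z}\prod_{A\in\Pi(i,z)}\Gamma_A(x),\]
where $z$ runs over representatives of the $G$-orbits of $i$-full points.
\end{Corollary}

\begin{proof}
A face of the arrangement with $k$ vertices has the form
\[\{u+\mathbf{1}_{A_1\cup\dots\cup A_j}:0\leq j<k\},\]
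where $u\in M$ and $(A_1,\dots,A_k)$ is an ordered partition of $\{1,\dots,N\}$ into nonempty blocks. The sum of its vertices is $ku+\sum_j(k-j)\mathbf{1}_{A_j}$. Thus the vertex sums of such faces are exactly the points of $M$ whose coordinates take all residues modulo $k$, and the sum determines the face. By \eqref{eq:parity}, the equation $b_F=c+2(z,i)$ gives an equivariant bijection between parity faces with $i(F)=i$ and $i$-full points. The linear part of $W_F$ is $\prod_j\Sf_{A_j}$, and the Weyl fan of a product is the product of the Weyl fans. The formula now follows from Theorem~\ref{thm:decomposition}.
\end{proof}

\begin{Corollary}\label{cor:families}
The following polytopes are $\gamma$-effective.
\begin{enumerate}[label=(\roman*)]
\item The dilate $m\mathcal{O}(Q)$ under $\Aut(Q)$, if all maximal chains of the poset $Q$ have $k$ elements and $m$ divides $k+1$.
\item Every full-dimensional Gorenstein marked order polytope with integral marking, under the poset automorphisms that preserve the marking.
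\item The polytope
\[L(D)=\{x\in M_\RR:x_i-x_j\leq1\text{ for all arcs }(i,j)\}\]
under $\Aut(D)$, for every strongly connected digraph $D$ on $\{1,\dots,N\}$.
\item Every Gorenstein signed poset polytope \cite{BH}, under the signed permutations that preserve it.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (i) and (ii), adjoin one coordinate and normalize it to be $0$. The polytopes are then alcoved of type $A$, and the groups permute coordinates. In (i), $\mathcal{O}(Q)$ is Gorenstein of index $k+1$, so $m\mathcal{O}(Q)$ is Gorenstein of index $(k+1)/m$. In (iii), strong connectivity makes $L(D)$ bounded, and $c=(0,1)$ shows that it is Gorenstein. The polytopes in (iv) are defined by $|x_i|\leq1$ and by inequalities of the forms $\pm x_i\geq0$ and $\pm x_i\pm x_j\geq0$. So they are alcoved of type $C$.
\end{proof}

The case $m=1$ of (i) is Theorem~\ref{thm:DH}. If $D$ is a connected graph with every edge oriented both ways, then $L(D)$ is the polar dual of its symmetric edge polytope. Symmetric edge polytopes themselves need not even be $\gamma$-nonnegative \cite{Fer}.

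\begin{Remark}\label{rem:sharp}
Theorem~\ref{thm:alcoved} does not extend to all symmetries of $\cT$. The rotation group of order six preserves the alcoves of the hexagon $L(K_3)$. Here $\gamma_1=\chi_{\mathrm{reg}}-\chi_{M_\RR}-2$, in which the trivial character has multiplicity $-1$.

Nor does the theorem extend to all root systems. The triangle given by $x+y\leq1$, $x-2y\leq1$ and $y-2x\leq1$ is alcoved for the root system $G_2$ with short roots $\pm x$, $\pm y$, $\pm(x-y)$. It is a Gorenstein lattice polygon in $\ZZ^2$, and its $h^*$-polynomial $1+t+t^2$ is not $\gamma$-nonnegative.
\end{Remark}

\section{Arbitrary flag triangulations}\label{sec:flag}

By Theorem~\ref{thm:decomposition}, Question~\ref{qu:main} would follow from its analogue for complete flag simplicial fans. We now study that analogue.

\begin{Lemma}\label{lem:gamma1}
If $G$ acts translatively on a complete flag simplicial fan $\Sigma$ of dimension $n\geq2$, then the coefficient $\gamma_1$ of $\hh_G(\Sigma;t)$ is effective.
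\end{Lemma}

\begin{proof}
We have $\gamma_1=\pi_1-\chi_V-n$. Sending each ray to its unit vector for an invariant inner product shows that $\pi_1-\chi_V$ is effective. It remains to show that there are at least $n+e$ orbits of rays, where $e=\dim V^G$.

By Lemma~\ref{lem:translative}(i), the fixed cones form a complete flag fan in $V^G$. Let $\sigma$ be a maximal cone of this fan. Crossing a wall of $\sigma$ replaces one ray $\varrho$ by a new ray. By flagness, the new ray is adjacent to all rays of $\sigma$ except $\varrho$. So there are at least $2e$ fixed rays. Now extend $\sigma$ to a maximal cone of $\Sigma$. The $n-e$ added rays are not fixed, and they lie in distinct orbits because the action is translative.
\end{proof}

\subsection{Reflection groups}

Let $W$ be a finite crystallographic reflection group on an $n$-dimensional space $V$, possibly with nonzero fixed vectors. Suppose that $W$ acts translatively on a complete simplicial fan $\Sigma$. Let $S$ be the set of simple reflections for a closed chamber $K$. For $I\subseteq S$, let $K_I$ be the face of $K$ fixed by $W_I$. It has dimension $n-|I|$.

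By Lemma~\ref{lem:translative}(i), the mirrors are unions of cones. So $\Sigma$ restricts to a fan $\Sigma_I$ on $K_I$. Put
\[h^\circ_I=\sum_\sigma t^{\dim\sigma}(1-t)^{n-|I|-\dim\sigma},\qquad
\ell_J=\sum_{I\supseteq J}(-t)^{|I\setminus J|}h^\circ_I,\]
where $\sigma$ runs over the cones whose relative interior lies in that of $K_I$. Since $h(\Sigma_J;t)=\sum_{I\supseteq J}(1-t)^{|I\setminus J|}h^\circ_I$, we also have
\[\ell_J=\sum_{I\supseteq J}(-1)^{|I\setminus J|}h(\Sigma_I;t).\]
If $V^W=0$, then $\Sigma_J$ is the cone over a triangulation of a simplex, and $\ell_J$ is Stanley's local $h$-polynomial of that triangulation \cite{Sta}.

\begin{Lemma}\label{lem:double}
Let $\Delta$ be a flag simplicial fan with support $\RR_{\geq0}^a\times\RR^b$. Reflecting $\Delta$ in the first $a$ coordinate hyperplanes gives a complete flag simplicial fan, on which $(\ZZ/2)^a$ acts translatively.
\end{Lemma}

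\begin{proof}
Two adjacent rays cannot have opposite signs in any of the first $a$ coordinates. This gives translativity. It also shows that pairwise adjacent rays all lie in a single copy of $\Delta$. They are pairwise adjacent in that copy, so they span a cone.
\end{proof}

\begin{Proposition}\label{prop:reflection}
In the setting above,
\begin{equation}\label{eq:reflection}
\hh_W(\Sigma;t)=\sum_{J\subseteq S}\ell_J(t)\,\Ind_{W_J}^W\hh_{W_J}(\Sigma_{W_J};t).
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if every $\ell_J$ is $\gamma$-nonnegative with center $(n-|J|)/2$, then $\hh_W(\Sigma;t)$ is $\gamma$-effective with center $n/2$;
\item if $\Sigma$ is flag and $n$ is even, then $\gamma_{n/2}=(-1)^{n/2}\hh_W(\Sigma;-1)$ is effective.
\end{enumerate}
\end{Proposition}

\begin{proof}
Each orbit of cones has exactly one member in $K$, and the cones counted by $h_I^\circ$ have stabilizer $W_I$. So Lemma~\ref{lem:translative}(ii) gives
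\[\hh_W(\Sigma;t)=\sum_{I\subseteq S}h^\circ_I\,\Ind_{W_I}^W\det(1-tV_I).\]
M\"obius inversion gives $h^\circ_I=\sum_{J\supseteq I}t^{|J\setminus I|}\ell_J$. Substituting this and applying \eqref{eq:weyl} to each $W_J$ proves \eqref{eq:reflection}. Part (i) follows from Theorem~\ref{thm:weyl}.

For (ii), Theorem~\ref{thm:weyl} shows that $\hh_{W_J}(\Sigma_{W_J};-1)$ vanishes when $|J|$ is odd. When $|J|$ is even, it is $(-1)^{|J|/2}$ times an effective character. So it suffices to show that $(-1)^{(n-|J|)/2}\ell_J(-1)\geq0$ when $|J|$ is even.

The fan $\Sigma_J$ is flag, because $\Sigma$ is flag and $K_J$ is convex. Identify $K_J$ linearly with $\RR_{\geq0}^{S\setminus J}\times V^W$, and let $\widehat\Sigma$ be the complete flag fan given by Lemma~\ref{lem:double}. A cone counted by $h^\circ_I$ has $2^{|S\setminus I|}$ copies in $\widehat\Sigma$. Therefore
\[h(\widehat\Sigma;t)=\sum_{I\supseteq J}2^{|S\setminus I|}(1-t)^{|I\setminus J|}h^\circ_I,
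\qquad\text{and so}\qquad h(\widehat\Sigma;-1)=2^{|S\setminus J|}\ell_J(-1).\]
Choi \cite[Theorem 1.2]{Choi} proved that the $h$-polynomial of every flag simplicial sphere is $\gamma$-nonnegative. In particular $(-1)^{(n-|J|)/2}h(\widehat\Sigma;-1)\geq0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{Theorem}\label{thm:flag}
Suppose that $G$ acts translatively on a flag unimodular triangulation of a Gorenstein polytope $P$ of degree $s$. Then $\hs_G(P;t)$ is a palindromic polynomial with center $s/2$, we have $\gamma_0=1$, and $\gamma_1$ is effective. If moreover $G$ is generated by reflections, then:
\begin{enumerate}[label=(\roman*)]
\item $\gamma_{s/2}$ is effective when $s$ is even;
\item $(P,G)$ is $\gamma$-effective provided that, for every parity face $F$, each polynomial $\ell_J$ of $(\Sigma_F,G_F)$ is $\gamma$-nonnegative with center $(\dim\Sigma_F-|J|)/2$.
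\end{enumerate}
\end{Theorem}

\begin{proof}
Each $\Sigma_F$ is flag, and $G_F$ acts on it translatively. By Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:translative}(iii), $\hs_G(P;t)$ is a palindromic polynomial with center $s/2$, and
\[\gamma_j=\sum_F\Ind_{G_F}^G\gamma_{j-i(F)}\bigl(\hh_{G_F}(\Sigma_F;t)\bigr).\]
Its constant term is $1$, and Lemma~\ref{lem:gamma1} shows that $\gamma_1$ is effective.

Suppose that $G$ is generated by reflections. By translativity, $G_F$ is the pointwise stabilizer of $\spn F$. So it is generated by reflections \cite[Section 1.12]{Hum}. It acts faithfully on $\Lambda_\RR/\spn F$ and preserves the image of $\Lambda$, so it is crystallographic. Now apply Proposition~\ref{prop:reflection}, noting that $s/2-i(F)=\frac12\dim\Sigma_F$.
\end{proof}

\begin{Remark}\label{rem:converse}
Athanasiadis \cite{AthFlag} conjectured that the local $h$-polynomial of every flag vertex-induced subdivision of a simplex is $\gamma$-nonnegative. For geometric triangulations, this conjecture is equivalent to the following statement: $\hh_W(\Sigma;t)$ is $\gamma$-effective whenever a crystallographic reflection group $W$ with $V^W=0$ acts translatively on a complete flag simplicial fan $\Sigma$.

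One implication is Proposition~\ref{prop:reflection}(i). For the other, apply Lemma~\ref{lem:double} to the cone over a flag geometric triangulation of a simplex, with $W=(\ZZ/2)^n$. In this case $\hh_{W_J}(\Sigma_{W_J};t)=(1+t)^{|J|}$. By \eqref{eq:reflection}, the multiplicity of the sign character in $\hh_W(\Sigma;t)$ is then exactly the local $h$-polynomial $\ell_\emptyset$.
\end{Remark}

\section{An example}\label{sec:example}

Let $P=L(D)$, where $D$ is the $5$-cycle with every edge oriented both ways, and let $G$ be the dihedral group of order $10$. Then $d=s=4$ and $c=(0,1)$. Since $P$ has an interior lattice point, it is not an order polytope.

We record a character by its values at the identity, at a reflection and at a nontrivial rotation. Let $\varepsilon=(1,-1,1)$, and let $\omega=(4,0,-1)$ be the sum of the two irreducible characters of degree two. Then $\chi_{\mathrm{reg}}=1+\varepsilon+2\omega$. We go through the terms of Corollary~\ref{cor:formula}.

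\medskip\noindent\fbox{$i=0$}\; The only point is $z=0$, and it has a single block. By \cite{HMSSS}, the corresponding polynomial is
\[1+(2\chi^{(3,2)}+3\chi^{(4,1)})x+(\chi^{(3,2)}+\chi^{(3,1,1)}+\chi^{(2,2,1)})x^2.\]
Its restriction to $G$ is $1+(2+5\omega)x+(2+2\varepsilon+3\omega)x^2$.

\medskip\noindent\fbox{$i=1$}\; The coordinates of a point of $P$ differ by at most $2$, so a $1$-full point takes three consecutive values. There are three orbits. The orbit of $(0,1,1,2,1)$ is free, with blocks of sizes $1,3,1$, and it contributes $\chi_{\mathrm{reg}}\,x(1+2x)$. The points $(0,0,1,2,1)$ and $(2,2,1,0,1)$ have stabilizers of order two and blocks of size at most two. Each of their orbits contributes $(1+\omega)x$.

\medskip\noindent\fbox{$i=2$}\; A $2$-full point takes five consecutive values, and cyclically adjacent coordinates differ by at most $2$. Such points form the single free orbit of $(0,1,3,4,2)$, which contributes $\chi_{\mathrm{reg}}\,x^2$.

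\medskip
The $\gamma$-polynomial is therefore
\[1+(5+\varepsilon+9\omega)\,x+(5+5\varepsilon+9\omega)\,x^2.\]
At the identity this is $1+42x+46x^2$, so the ordinary $h^*$-polynomial is $1+46t+136t^2+46t^3+t^4$. The other two values can be checked against the fixed polytopes. A reflection fixes a square $[-1,1]^2$, which gives $(1+6t+t^2)(1+t)^2$ and hence $1+4x$. A rotation fixes only the origin, which gives $1+t+t^2+t^3+t^4$ and hence $1-3x+x^2$. Both agree with the formula.

\end{document}
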